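\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\curl}{\nabla\times}
\newenvironment{pf}{\par\noindent\textbf{Proof:} }{\hfill$\Box$\par\medskip}

\title{On the 3D Lagrangian Navier-Stokes $\alpha$ Model with Slip Boundary
Conditions: a Short Proof of Well-Posedness and Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Xiao and Xin on the
three-dimensional Lagrangian Navier-Stokes $\alpha$ model in a smooth bounded
domain with vorticity-slip or Navier-slip conditions. It covers global
well-posedness, convergence to a weak Navier-Stokes solution as $\alpha\to0$,
and the rates of convergence to a strong solution. The proof needs no
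analysis of the topology of the domain and no nonlinear Galerkin scheme, and
it extracts a subsequence only once. It also improves the squared energy
error of the velocity from $O(\alpha)$ to $O(\alpha^{3/2})$.
\end{abstract}

\section{Introduction}

In rotational form, the Lagrangian Navier-Stokes $\alpha$ model
(LNS-$\alpha$) couples a velocity $v$ to a filtered velocity $u$ through
\begin{align}
&\partial_t v-\Delta v+(\curl v)\times u+\nabla p=0,\qquad \nabla\cdot v=0,
\label{eq-v}\\
&u-\alpha\Delta u+\nabla\tilde p=v,\qquad \nabla\cdot u=0. \label{eq-u}
\end{align}
For $\alpha=0$ and $u=v$ these are the Navier-Stokes equations (NS). The
inviscid model comes from \cite{HMR}, and the viscous one was proposed as a
turbulence closure in \cite{CFH}.

In a periodic box, Foias, Holm and Titi \cite{FHT} proved global
well-posedness and convergence of a subsequence to a weak solution of the NS.
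An abstract theory for a family of such models is developed in \cite{HLT}.
Rates of convergence are found in \cite{CG} for small data and in \cite{CT}
in two dimensions. For no-slip boundaries see \cite{MS,Bu,GR}, and for the
Leray-$\alpha$ model with Navier slip see \cite{AK}.

We consider \eqref{eq-v}, \eqref{eq-u} in a smooth bounded domain
$\Omega\subset\mathbb R^3$ of arbitrary topology, with $v(0)=v_0$ and the
vorticity-slip boundary conditions (VSB)
\begin{equation}\label{vsb}
v\cdot n=u\cdot n=0,\quad n\times(\curl v)=\beta v,\quad
n\times(\curl u)=\beta u\quad\text{on }\partial\Omega .
\end{equation}
Here $n$ is the outer unit normal and $\beta\ge0$ is a smooth function. This
problem was posed by Xiao and Xin \cite{XX}. Their main result has three
parts.
\begin{itemize}
\item[(I)] For $\alpha>0$ and $L^2$ data there is a unique global weak
solution, which is strong for $H^1$ data \cite[Theorems 5.1, 5.2]{XX}.
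\item[(II)] As $\alpha\to0$, a subsequence converges to a weak solution of
the NS that satisfies the energy inequality \cite[Theorem 6.1]{XX}.
\item[(III)] For $H^1$ data the NS have a unique maximal strong solution, and
the whole family converges to it on compact time intervals. The squared error
is $O(\alpha)$ for $(v,u)$ in $L^\infty L^2\cap L^2H^1$, and
$O(\alpha^{1/2})$ for $v$ in $L^\infty H^1\cap L^2H^2$
\cite[Theorems 6.2, 6.3]{XX}.
\end{itemize}

The proof in \cite{XX} is the only one we know of (I)--(III) under
\eqref{vsb}. It builds the Stokes operator from a five-term Hodge
decomposition and then solves the model by Galerkin approximation. The weak
limit is taken through interpolation estimates in fractional spaces of
negative order. The strong limit needs a further compactness argument and a
third-order estimate of the filter with boundary terms. The two rates are
then derived separately.

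We prove (I)--(III) without these steps and without using any result of
\cite{XX}. The regularity of the Stokes operator follows from the classical
div-curl lemma, applied first to $\curl u-\beta u\times n$ and then to $u$.
One linear estimate, \eqref{gron} below, gives local existence, uniqueness,
the global bounds and both rates, with the $L^2$ and $H^1$ levels treated at
once. In (II), the energy identity makes $v-u$ tend to zero strongly, so the
nonlinear term is the product of a strongly and a weakly convergent factor.
In (III), we let the filtering error fall on the fixed NS solution. Then no
uniform bound on the $\alpha$-solutions has to be proved beforehand, and
convergence is a consequence of the rate.

The individual tools are known. The filtered energy identity, the kind of
bilinear estimates we use, and the compactness scheme for (II) go back to
\cite{FHT}. The lift $\beta u\times n$ and the boundary cancellation in
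\eqref{parts} appear in \cite{XX}. Monniaux and Ouhabaz \cite[Section 3]{MO}
subtract a lift from the vorticity and test with projected fields to describe
the domain of the Stokes operator on less regular domains. Our Section 3 is a
short version of that computation for smooth domains. Solving the NS by
contraction is classical \cite{FK}, and is done in \cite{MO} for small data
under the VSB. Combining a resolvent bound for the filter with Gronwall's
inequality is the usual way to obtain rates, as in \cite{CT}. Our
contribution is the shorter route through these tools.

Section 2 recalls the div-curl lemma, and Section 3 applies it to the Stokes
operator. Section 4 contains the bilinear and linear estimates. Part (I) is
proved in Section 5, together with the local theory of the NS. Parts (II) and
(III) are proved in Section 6. Section 7 treats the Navier-slip condition and
answers a question left open in \cite{XX}.

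\section{Preparations}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\Omega)$, and $\|\cdot\|_m$ for the norm of $H^m=H^m(\Omega)$. Duality
pairings are also written $(\cdot,\cdot)$. Constants $c$ depend only on
$\Omega$ and $\beta$. Let
\[
H=\{u\in L^2;\ \nabla\cdot u=0\text{ in }\Omega,\ u\cdot n=0\text{ on }
\partial\Omega\},\qquad V=H\cap H^1,
\]
and let $P$ be the orthogonal projection onto $H$. Its kernel consists of the
gradients. We use the Sobolev inequalities
\begin{equation}\label{sob}
\|z\|_{L^6}\le c\|z\|_1,\qquad \|z\|_{L^3}^2\le c\|z\|\,\|z\|_1,\qquad
\|z\|_{L^\infty}\le c\|z\|_2,
\end{equation}
which imply $\|y\times z\|_1\le c\|y\|_1\|z\|_2$, and Green's formula
\begin{equation}\label{green}
(\curl z,\phi)-(z,\curl\phi)=\int_{\partial\Omega}(n\times z)\cdot\phi,
\qquad z,\phi\in H^1 .
\end{equation}
If only $z,\curl z\in L^2$, the condition $n\times z=0$ means that the left
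side vanishes for all $\phi\in H^1$.

The only elliptic regularity we quote is the classical div-curl lemma
\cite[Theorems 2.9, 2.12, Corollary 2.15]{ABDG}. It holds in every smooth
bounded domain.

\begin{lem}\label{divcurl}
Let $m\ge1$, $z\in L^2$ and $\curl z,\ \nabla\cdot z\in H^{m-1}$. If
$z\cdot n=0$ on $\partial\Omega$, or if $n\times z=0$ on $\partial\Omega$,
then $z\in H^m$ and
\[
\|z\|_m\le c_m\big(\|z\|+\|\curl z\|_{m-1}+\|\nabla\cdot z\|_{m-1}\big).
\]
\end{lem}

Since $\phi-P\phi$ is a gradient, the lemma gives
\begin{equation}\label{proj}
\curl P\phi=\curl\phi\quad\text{and}\quad P\phi\in V
\qquad\text{for all }\phi\in H^1 .
\end{equation}
In particular $V$ is dense in $H$.

\section{The Stokes operator}

On $V$ consider the nonnegative symmetric form
\[
a(u,\phi)=(\curl u,\curl\phi)+\int_{\partial\Omega}\beta u\cdot\phi .
\]
By Lemma \ref{divcurl} and the trace theorem, $\|u\|^2+a(u,u)$ is equivalent
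to $\|u\|_1^2$. So $a$ is closed, and $(Au,\phi)=a(u,\phi)$ defines a
self-adjoint operator $A\ge0$ in $H$. Since $V$ embeds compactly in $H$, there
is an orthonormal basis of $H$ with $Ae_j=\lambda_je_j$ and
$0\le\lambda_1\le\lambda_2\le\cdots\to\infty$. For $s\in\mathbb R$, let $V_s$
be the space of series $u=\sum u_je_j$ with
\[
|u|_s^2=\sum_j(1+\lambda_j)^su_j^2<\infty .
\]
Thus $V_0=H$, $V_1=V$, $V_2=D(A)$ and $V_{-s}=V_s'$. The norm $|\cdot|_1$ is
equivalent to $\|\cdot\|_1$, and $|Au|_{s-2}\le|u|_s$.

\begin{thm}\label{stokes}
One has $A=-P\Delta$ on
\[
V_2=\{u\in H\cap H^2;\ n\times(\curl u)=\beta u\text{ on }\partial\Omega\},
\]
and $|\cdot|_2$ is equivalent to $\|\cdot\|_2$ there. Moreover $V_3$ embeds
continuously in $H^3$.
\end{thm}

\begin{pf}
If $u$ lies in the set on the right, \eqref{green} gives
$a(u,\phi)=(-\Delta u,\phi)$ for $\phi\in V$. Hence $u\in V_2$,
$Au=-P\Delta u$ and $|u|_2\le c\|u\|_2$.

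Conversely, let $u\in V_2$. Extend $\beta$ and $n$ smoothly to
$\overline\Omega$, and put
\[
G=(\beta u)\times n\in H^1,\qquad z=\curl u-G,\qquad h=Au-P(\curl G)\in H.
\]
On the boundary $n\times G=\beta u$. So \eqref{green}, applied to $G$, turns
$a(u,\phi)=(Au,\phi)$ into
\[
(z,\curl\phi)=(h,\phi),\qquad\phi\in V .
\]
By \eqref{proj} this holds for every $\phi\in H^1$, because neither side
changes when $\phi$ is replaced by $P\phi$. Therefore
\[
\curl z=h,\qquad \nabla\cdot z=-\nabla\cdot G,\qquad n\times z=0
\text{ on }\partial\Omega .
\]
Lemma \ref{divcurl} gives $z\in H^1$. Then $\curl u=z+G\in H^1$, and the same
lemma gives $u\in H^2$. Also $n\times(\curl u)=n\times G=\beta u$.

If $u\in V_3$, we now have $G\in H^2$ and, by \eqref{proj}, $h\in H^1$. The
same two steps give $z\in H^2$ and $u\in H^3$. The inclusions
$V_2\subset H^2$ and $V_3\subset H^3$ are continuous by the closed graph
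theorem.
\end{pf}

\section{Functional setting and basic estimates}

\subsection{The filter and the nonlinear term}

By Theorem \ref{stokes}, the filter defined by \eqref{eq-u}, \eqref{vsb} is
$u=T_\alpha v$, where $T_\alpha=(I+\alpha A)^{-1}$. This operator multiplies
the $j$th coefficient by $(1+\alpha\lambda_j)^{-1}$. For $x\ge0$ and
$i=0,1,2$ we have $x/(1+x)\le x^{i/2}$. Hence
\begin{equation}\label{filter}
|T_\alpha v|_s\le|v|_s,\qquad
|v-T_\alpha v|_s\le\alpha^{i/2}|v|_{s+i},\qquad
|T_\alpha v|_{s+2}\le(1+\alpha^{-1})|v|_s
\end{equation}
for $\alpha>0$, while $T_0=I$. For $v,u\in V$ define $B(v,u)\in V'$ by
\[
(B(v,u),\phi)=\int_\Omega((\curl v)\times u)\cdot\phi .
\]
Note that $(B(v,u),u)=0$.

\begin{lem}
Let $v,u\in V$ and $k\in\{0,1\}$. Whenever the right side is finite,
\begin{align}
|B(v,u)|_{k-1}&\le c\,|v|_k\,|u|_2,\label{Ba}\\
|B(v,u)|_{k-1}&\le c\,|v|_1^{1/2}|v|_2^{1/2}\,|u|_k,\label{Bb}\\
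|B(v,u)|_{k-1}&\le c\,|v|_{k+1}\,|u|_0^{1/2}|u|_1^{1/2},\label{Bc}\\
|B(v,u)|_{-2}&\le c\,|v|_0\,|u|_1.\label{Bd}
\end{align}
\end{lem}

\begin{pf}
Apply H\"older's inequality to $(\curl v,u,\phi)$, and then \eqref{sob}. The
exponents $(3,2,6)$ and $(3,6,2)$ give \eqref{Bb} for $k=0$ and $k=1$. The
exponents $(2,3,6)$ and $(6,3,2)$ give \eqref{Bc}, and $(2,\infty,2)$ gives
\eqref{Ba} for $k=1$.

Now let one of $u,\phi\in V$ belong to $V_2$, so that $u\times\phi\in H^1$.
Both fields are tangent to $\partial\Omega$, so $u\times\phi$ is normal to
it. The boundary term in \eqref{green} therefore vanishes, and
\begin{equation}\label{parts}
(B(v,u),\phi)=(\curl v,u\times\phi)=(v,\curl(u\times\phi)).
\end{equation}
Since $\|u\times\phi\|_1$ is bounded by $c|u|_2|\phi|_1$ and by
$c|u|_1|\phi|_2$, we obtain \eqref{Ba} for $k=0$ and \eqref{Bd}.
\end{pf}

For every $\alpha\ge0$, problem \eqref{eq-v}--\eqref{vsb} takes the form
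\begin{equation}\label{abs}
v'+Av+B(v,T_\alpha v)=0,\qquad v(0)=v_0 .
\end{equation}

\begin{defn}
A weak solution on $[0,T]$ is a function
$v\in L^2(0,T;V)\cap C_w([0,T];H)$ with $v'\in L^1(0,T;V')$ that satisfies
\eqref{abs}, the equation holding in $V'$ for a.e.\ $t$. It is strong if also
$v\in L^\infty(0,T;V)\cap L^2(0,T;V_2)$.
\end{defn}

For $\alpha>0$ the definition in \cite{XX} also asks that $u=T_\alpha v$
satisfy $u\in L^2(0,T;H^3)\cap C_w([0,T];V_2)$ and $u'\in L^1(0,T;V)$. This is
automatic by \eqref{filter} and Theorem \ref{stokes}.

\subsection{The linear equation}

For $k\in\{0,1\}$ let $X_k(T)=C([0,T];V_k)\cap L^2(0,T;V_{k+1})$, with
\[
\|w\|_{X_k(T)}^2=\sup_{0\le t\le T}|w|_k^2+\int_0^T|w|_{k+1}^2\,dt .
\]
By Theorem \ref{stokes}, this norm is equivalent to that of
$L^\infty H^k\cap L^2H^{k+1}$.

\begin{lem}\label{linear}
Let $w_0\in V_k$ and $f\in L^2(0,T;V_{k-1})$. The problem $w'+Aw=f$,
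$w(0)=w_0$ has a unique solution. Its eigenfunction expansion converges in
$X_k(T)$, and $w'\in L^2(0,T;V_{k-1})$. If $Me_j=m_je_j$ with
$0\le m_j\le(1+\lambda_j)^k$, then
\begin{equation}\label{mult}
\frac d{dt}(w,Mw)+2(Aw,Mw)=2(f,Mw).
\end{equation}
If $|f|_{k-1}\le g|w|_k+r$ with $g,r\in L^2(0,T)$, then
\begin{equation}\label{gron}
\|w\|_{X_k(T)}^2\le4\Big(|w_0|_k^2+\int_0^Tr^2\,dt\Big)
\exp\Big(2T+2\int_0^Tg^2\,dt\Big).
\end{equation}
\end{lem}

\begin{pf}
The scalar equations $w_j'+\lambda_jw_j=f_j$ determine $w$. Multiplying them
by $2m_jw_j$ proves \eqref{mult} for any finite block of the expansion. For
$M=(I+A)^k$ we have $(Aw,Mw)=|w|_{k+1}^2-|w|_k^2$ and
$2(f,Mw)\le|f|_{k-1}^2+|w|_{k+1}^2$. So each block satisfies
\begin{equation}\label{diff}
\frac d{dt}|w|_k^2+|w|_{k+1}^2\le2|w|_k^2+|f|_{k-1}^2 .
\end{equation}
By Gronwall's inequality the partial sums are Cauchy in $X_k(T)$. Hence
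\eqref{mult} and \eqref{diff}, integrated in time, hold for the full series,
and $w'=f-Aw\in L^2(0,T;V_{k-1})$. Finally, insert
$|f|_{k-1}^2\le2g^2|w|_k^2+2r^2$ in \eqref{diff}. Gronwall's inequality then
gives \eqref{gron}.
\end{pf}

\section{Well-posedness}

\subsection{Local solutions}

The next theorem covers the LNS-$\alpha$ and the NS together.

\begin{thm}\label{local}
Let $k=0$ and $\alpha>0$, or let $k=1$ and $\alpha\ge0$. For $v_0\in V_k$,
problem \eqref{abs} has a solution on a maximal interval $[0,T^*)$, with
$v\in X_k(T)$ and $v'\in L^2(0,T;V_{k-1})$ for all $T<T^*$. It is unique among
weak solutions if $k=0$, and among strong solutions if $k=1$. If
$T^*<\infty$, then $|v(t)|_k\to\infty$ as $t\to T^*$. With $u=T_\alpha v$,
\begin{align}
&\frac d{dt}\|v\|^2+2a(v,v)+2(B(v,u),v)=0,\label{en0}\\
&\frac d{dt}a(v,v)+2\|Av\|^2+2(B(v,u),Av)=0\qquad\text{if }k=1.\label{en1}
\end{align}
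\end{thm}

\begin{pf}
Combine \eqref{filter} with \eqref{Ba} if $k=0$, and with \eqref{Bb} if
$k=1$. In both cases there is $K=K(\Omega,\beta,\alpha)$ such that
$|B(v,T_\alpha w)|_{k-1}\le K|v|_k^{1/2}|v|_{k+1}^{1/2}|w|_k$. Let
$\tau\le1$ and $X=X_k(\tau)$. The Cauchy-Schwarz inequality in time gives
\[
\|B(v,T_\alpha w)\|_{L^2(0,\tau;V_{k-1})}\le K\tau^{1/4}\|v\|_X\|w\|_X .
\]
This bound does not use continuity in time. So, by Lemma \ref{linear}, every
weak ($k=0$) or strong ($k=1$) solution on $[0,T]$ lies in $X_k(T)$.

For $v\in X$ let $\Phi v$ solve the linear problem with data $v_0$ and
$f=-B(v,T_\alpha v)$. By \eqref{gron} with $g=0$,
\begin{align}
\|\Phi v\|_X&\le6|v_0|_k+6K\tau^{1/4}\|v\|_X^2,\notag\\
\|\Phi v-\Phi w\|_X&\le6K\tau^{1/4}(\|v\|_X+\|w\|_X)\|v-w\|_X .\label{lip}
\end{align}
If $R>12|v_0|_k$ and $24KR\tau^{1/4}\le1$, then $\Phi$ is a contraction of the
closed ball of radius $R$ in $X$. Its fixed point solves \eqref{abs}.

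Two solutions in $X_k(T)$ with the same data agree, by \eqref{lip} applied on
successive intervals of a fixed small length. So there is a maximal solution.
The time $\tau$ depends only on $K$ and $R$. Hence, if $T^*<\infty$ and
$|v(t_i)|_k$ were bounded along some sequence $t_i\to T^*$, the solution would
extend past $T^*$. The regularity of $v'$ comes from Lemma \ref{linear}, and
\eqref{en0}, \eqref{en1} are \eqref{mult} with $M=I$ and $M=A$.
\end{pf}

\subsection{Global solutions}

\begin{thm}\label{global}
If $\alpha>0$, then $T^*=\infty$ for both $k=0$ and $k=1$. Thus each
$v_0\in H$ gives a unique global weak solution, and this solution is strong
when $v_0\in V$.
\end{thm}

\begin{pf}
Take $M=T_\alpha$ in \eqref{mult}. Since $(B(v,u),u)=0$ and $v=u+\alpha Au$,
\begin{equation}\label{energy}
\frac d{dt}(v,u)+2a(u,u)+2\alpha\|Au\|^2=0 .
\end{equation}
Integrating and using $(v_0,T_\alpha v_0)\le\|v_0\|^2$, we find
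\begin{equation}\label{bound}
\|u(t)\|^2+\alpha\,a(u(t),u(t))
+2\int_0^t\big(a(u,u)+\alpha\|Au\|^2\big)\,ds\le\|v_0\|^2 .
\end{equation}
In particular $\int_0^T|u|_2^2\,dt\le(2T+\alpha^{-1})\|v_0\|^2$ for $T<T^*$.
By \eqref{Ba}, estimate \eqref{gron} applies to $v$ with $g=c|u|_2$ and $r=0$.
So $|v(t)|_k$ cannot blow up in finite time.
\end{pf}

\section{The vanishing $\alpha$ limit}

Let $v^\alpha$ be the solution in Theorem \ref{global}, and let
$u^\alpha=T_\alpha v^\alpha$.

\subsection{Convergence to a weak solution of the NS}

\begin{thm}\label{weak}
Let $v_0\in H$ and $T>0$. Every sequence $\alpha\to0$ has a subsequence along
which
\[
v^\alpha,\,u^\alpha\to v^0\ \text{ strongly in }L^2(0,T;H),\qquad
u^\alpha\to v^0\ \text{ weakly in }L^2(0,T;V).
\]
The limit is a weak solution of the NS with data $v_0$. It satisfies
$(v^0)'\in L^{4/3}(0,T;V')$ and, in the sense of distributions,
\begin{equation}\label{ineq}
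\frac d{dt}\|v^0\|^2+2a(v^0,v^0)\le0 .
\end{equation}
\end{thm}

This contains the strong convergence in $L^2(0,T;V_{-1/2})$ stated in
\cite{XX}.

\medskip
\begin{pf}
Let $\alpha\le1$ and drop the superscript $\alpha$. By \eqref{bound}, the
functions $\|u\|$ and $\alpha^{1/2}|u|_1$ are bounded in $L^\infty(0,T)$,
while $|u|_1$ and $\alpha^{1/2}\|Au\|$ are bounded in $L^2(0,T)$. Therefore
\begin{equation}\label{close}
v-u=\alpha Au\to0\quad\text{strongly in }L^2(0,T;H).
\end{equation}
By \eqref{filter}, \eqref{abs} and \eqref{Bd},
\[
|u'|_{-2}\le|v'|_{-2}\le\|v\|+c\|u\|\,|u|_1
+c\big(\alpha^{1/2}\|Au\|\big)\big(\alpha^{1/2}|u|_1\big),
\]
and the right side is bounded in $L^2(0,T)$. By the Aubin-Lions lemma
\cite[Chapter III, Theorem 2.1]{Te}, a bounded set in $L^2(0,T;V)$ whose
derivatives are bounded in $L^2(0,T;V_{-2})$ is relatively compact in
$L^2(0,T;H)$. Together with \eqref{close}, this gives the stated convergences,
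with $v^0\in L^\infty(0,T;H)\cap L^2(0,T;V)$.

Let $\phi\in V_2$ and $\psi\in C^1[0,T]$ with $\psi(T)=0$. By \eqref{parts},
\[
\int_0^T\big(v,\ -\psi'\phi+\psi A\phi+\psi\,\curl(u\times\phi)\big)\,dt
=\psi(0)(v_0,\phi).
\]
In $L^2((0,T)\times\Omega)$ the first factor converges strongly. The second
converges weakly, because $u\mapsto\curl(u\times\phi)$ is a bounded linear map
from $V$ to $L^2$. So the identity holds with $v=u=v^0$. By \eqref{Bc},
\[
|B(v^0,v^0)|_{-1}\le c\|v^0\|^{1/2}|v^0|_1^{3/2}\in L^{4/3}(0,T).
\]
Hence $(v^0)'=-Av^0-B(v^0,v^0)\in L^{4/3}(0,T;V')$ and $v^0(0)=v_0$. Being
continuous in $V'$ and bounded in $H$, the function $v^0$ is weakly continuous
in $H$.

Finally, drop the last term in \eqref{energy} and test with a nonnegative
$\psi\in C_c^\infty(0,T)$. We have $(v,u)\to\|v^0\|^2$ in $L^1(0,T)$, and
$\int\psi\,a(u,u)\,dt$ is weakly lower semicontinuous on $L^2(0,T;V)$. This
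proves \eqref{ineq}.
\end{pf}

\subsection{Convergence to the strong solution and its rate}

For $v_0\in V$, Theorem \ref{local} with $\alpha=0$ already provides the
unique maximal strong solution $v^0$ of the NS, with its blow-up criterion and
its energy equation. The following theorem completes (III).

\begin{thm}\label{rate}
Let $v_0\in V$, and let $v^0$ be the strong solution of the NS on a finite
interval $[0,T]$. There are $\alpha_0,C>0$, depending only on $\Omega$,
$\beta$, $T$ and $N=\|v^0\|_{X_1(T)}$, such that for $0<\alpha\le\alpha_0$
\begin{align}
&\|v^\alpha-v^0\|_{X_0(T)}^2\le C\alpha^{3/2},\qquad
\|v^\alpha-v^0\|_{X_1(T)}^2\le C\alpha^{1/2},\label{rate-v}\\
&\|u^\alpha-v^0\|_{X_0(T)}^2\le C\alpha .\label{rate-u}
\end{align}
Moreover $u^\alpha\to v^0$ strongly in $X_1(T)$ as $\alpha\to0$.
\end{thm}

\begin{pf}
Put $w=v^\alpha-v^0$ and $d=v^0-T_\alpha v^0$. Then $w\in X_1(T)$ by Theorem
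\ref{global}, $w(0)=0$, and
\[
w'+Aw=f:=-B(w,T_\alpha v^\alpha)-B(v^0,T_\alpha w)+B(v^0,d).
\]
Let $k\in\{0,1\}$. By \eqref{filter},
$|d|_0\,|d|_1\le\alpha^{3/2-k}|v^0|_{2-k}^2$. Estimate the three terms of $f$
by \eqref{Ba}, \eqref{Bb} and \eqref{Bc}, in this order. Since
$|T_\alpha v^\alpha|_2\le|v^0|_2+|w|_2$ and $\{k+1,2-k\}=\{1,2\}$, we get
\[
|f|_{k-1}\le c\big(|v^0|_2+|w|_2\big)|w|_k
+c\,\alpha^{3/4-k/2}\,|v^0|_1|v^0|_2 .
\]
Set $y(t)=\int_0^t|w|_2^2\,ds$. For $t\le T$, estimate \eqref{gron} yields
\begin{equation}\label{boot}
\|w\|_{X_k(t)}^2\le C_0\,\alpha^{3/2-k}e^{cy(t)},\qquad
C_0=cN^4e^{2T+cN^2}.
\end{equation}
For $k=1$ this implies $y\le C_0\alpha^{1/2}e^{cy}$. Choose $\alpha_0\le1$
with $C_0\alpha_0^{1/2}e^c<1$. For $\alpha\le\alpha_0$ the continuous function
$y$ starts at $0$ and never takes the value $1$. So $y<1$ on $[0,T]$, and
\eqref{boot} gives \eqref{rate-v}.

For the filter, write $u^\alpha-v^0=T_\alpha w-d$. By \eqref{filter},
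$\|T_\alpha w\|_{X_k(T)}\le\|w\|_{X_k(T)}$ and
$\|d\|_{X_0(T)}\le\alpha^{1/2}N$, which proves \eqref{rate-u}. The operators
$I-T_\alpha$ have norm at most $1$ on $X_1(T)$, and they tend to zero on each
partial sum of the expansion of $v^0$. That expansion converges in $X_1(T)$ by
Lemma \ref{linear}. Hence $d\to0$, and so $u^\alpha\to v^0$, in $X_1(T)$.
\end{pf}

\section{Concluding remarks}

\begin{rem}\rm
All the theorems above also hold when $v$ and $u$ satisfy the Navier-slip
condition
\[
u\cdot n=0,\qquad 2(S(u)n)_{\rm tan}=-\gamma u\quad\text{on }\partial\Omega,
\]
where $2S(u)=\nabla u+(\nabla u)^T$ and $\gamma\ge0$ is smooth. This recovers
\cite[Theorem 3.12, Remark 7.1]{XX}. Indeed, the proofs apply unchanged to a
smooth symmetric matrix $\beta$ that maps tangent vectors to tangent vectors,
provided $a\ge0$ and $\|u\|^2+a(u,u)$ is equivalent to $\|u\|_1^2$ on $V$.

Near $\partial\Omega$, extend $n$ as the gradient of the signed distance. Then
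$\nabla n$ is symmetric and $(\nabla n)n=0$. For $u\in H\cap H^2$ and a
tangent vector $\xi$, differentiating $u\cdot n=0$ along $\xi$ gives
\[
\big(2S(u)n+n\times(\curl u)\big)\cdot\xi=2\,\partial_\xi u\cdot n
=-2(\nabla n)u\cdot\xi .
\]
So the Navier-slip condition is the VSB with $\beta=\gamma I-2\nabla n$.
Integrate $(-\Delta u,u)$ by parts in two ways, using
$-\Delta u=\curl(\curl u)=-2\nabla\cdot S(u)$. With the last identity, this
shows that for this $\beta$
\[
a(u,u)=2\|S(u)\|^2+\int_{\partial\Omega}\gamma|u|^2 .
\]
The formula extends to $V$, in which $H\cap H^2$ is dense by Theorem
\ref{stokes} with $\beta=0$. Thus $a\ge0$. The equivalence of norms follows
from Korn's inequality $\|u\|_1\le c(\|u\|+\|S(u)\|)$.
\end{rem}

\begin{rem}\rm
Xiao and Xin ask in \cite[Remark 6.6]{XX} whether the second estimate in
\eqref{rate-v} also holds for $u^\alpha$ for every $v_0\in V$. It does not,
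and it already fails at $t=0$. Choose $j_1<j_2<\cdots$ with
$\lambda_{j_i}\ge2^i$, and let
$v_0=\sum_i i^{-1}(1+\lambda_{j_i})^{-1/2}e_{j_i}\in V$. For
$\alpha=1/\lambda_{j_i}\le2^{-i}$, the coefficient of $e_{j_i}$ alone gives
$|u^\alpha(0)-v_0|_1\ge1/(2i)$. So no positive power of $\alpha$ bounds
$\|u^\alpha-v^0\|_{X_1(T)}$.
\end{rem}

\end{document}
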